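\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\mathrm{dep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Empirical process theory for nonsmooth functions\\[3pt] of many lags: the rate of independent data}\\[8pt]
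Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a function class acts on $k$ lags of a time series, general empirical process bounds pay for $k$ twice, as dimension and as memory. They give a uniform error of order $k/\sqrt n$ at best. We prove the rate $\sqrt{k/n}$ of independent data, up to logarithms, for the empirical distribution function of prediction errors, uniformly over all linear predictors of bounded norm that use $k$ of the last $n$ observations. The rate is optimal. The series may be nonlinear, non-Gaussian and nonstationary, with polynomially decaying functional dependence. The same rate follows for misspecified quantile autoregression. We also prove the Glivenko--Cantelli theorem for all half-spaces of $p$ consecutive observations when $p\le n/\log^An$, and show that it fails at $p\asymp n/\log n$. For general Vapnik--Chervonenkis classes of dimension $p$ it already fails beyond $\sqrt n$. The main tool is a decoupling inequality for sums with noise stable weights.
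\end{abstract}

\section{Introduction}

Uniform rates for estimators and forecasts rest on bounds for empirical processes. For $n$ independent vectors in $\R^p$, the empirical probabilities of half-spaces are uniformly accurate to order $\sqrt{p/n}$ (cf.\ \cite{vc,dudley}). In time series analysis the vector of covariates is usually the past $(X_{i-1},\dots,X_{i-p})$. Successive vectors then share $p-1$ entries, and their memory has length $p$ even if $X_i$ is white noise. We ask how much of the theory for independent data survives when $p$ is large.

For a fixed number of lags much is known, under absolute regularity \cite{yu,dmr} as well as under functional dependence \cite{wu08}. Phandoidaen and Richter \cite{pr1,pr2} built a theory for locally stationary processes and for classes of functions of the whole past, which in \cite{pr2} may be nonsmooth. They require one summable sequence to dominate the influence of the lags on every member of the class. This is costly when the data decide which lags matter, as in autoregression of growing order or after lag selection. Neither their theory nor blocking gives a uniform law of large numbers for more than $\sqrt n$ free lags. For quadratic functions one can go further by Fourier analysis \cite{xw,kmr}. We do so here for nonquadratic and discontinuous functions.

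We use the dependence measure of \cite{wu05}. Let $\eps_i$, $i\in\Z$, be i.i.d.\ and $\sA_i=\sigma(\eps_i,\eps_{i-1},\dots)$. A real or complex sequence is called \emph{causal} if
\[
U_i=J_i(\eps_i,\eps_{i-1},\dots),\qquad i\in\Z,
\]
with measurable maps $J_i$ that may vary arbitrarily with $i$ and with the sample size $n$. Replacing $\eps_{i-h}$ by an independent copy turns $U_i$ into $U_i^{*(i-h)}$. For a fixed $\gamma\ge0$, put
\[
\delta_\nu^U(h)=\sup_i\|U_i-U_i^{*(i-h)}\|_\nu,\qquad
\|U\|_{\dep}=\sup_{\nu\ge2}\,\sup_{\ell\ge0}\ \nu^{-\gamma}(\ell+1)^4\sum_{h\ge\ell}\delta_\nu^U(h).
\]
The observations $X_i$ form a real causal sequence. Our functions depend on the past through the filters
\[
Y_i(w)=\sum_{h=1}^nw_hX_{i-h},\qquad w\in\R^n.
\]
For random variables $f=(f_1,\dots,f_n)$ we write
\[
\G_n(f)=\frac1{\sqrt n}\sum_{i=1}^n(f_i-\E f_i).
\]
Operations on such sequences are taken entrywise.

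The paper contains three main results.
\begin{itemize}
\item The empirical characteristic function of the past converges at the rate $\sqrt{k/n}$, up to logarithms, uniformly over filters with $|w|_2\le1$ and $|w|_1\le\sqrt k$ (Theorem \ref{thm_main}).
\item If the one-step conditional law is smooth, the same rate holds for the indicators $\Ii_{\{X_i-Y_i(w)\le t\}}$, uniformly in $t$ and in $k$-sparse $w$ of bounded norm (Theorem \ref{thm_edf}).
\item Under $q>2$ moments and any summable polynomial decay of dependence, a uniform law of large numbers for all half-spaces holds up to $n/\log^An$ lags (Theorem \ref{thm_half} and Corollary \ref{cor_gc}).
\end{itemize}
The rate in the second result and the range in the third are optimal up to the powers of $\log n$.

Section \ref{sec_main} states these results, compares them with earlier work and gives examples. The decoupling inequality is the subject of Section \ref{sec_dec}, and Section \ref{sec_max} derives maximal inequalities from it. Section \ref{sec_con} concludes. The longer proofs are collected in the Supplementary Material.

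Throughout, $n\ge3$, $L=\log n$, $1\le k,p\le n$, and $\I$ is the imaginary unit. We write $|\cdot|_r$ for the $\ell_r$ norm of a vector, $\|\cdot\|_\nu$ for the $L^\nu$ norm of a random variable and $\|\cdot\|$ for the spectral norm of a matrix. For a finite set $\Theta$, let $H(\Theta)=\log(2|\Theta|)$. The sets of filters are
\[
\sW_k=\{w\in\R^n:|w|_2\le1,\ |w|_1\le\sqrt k\},\qquad
\sS_k(B)=\{w\in\R^n:|w|_2\le B,\ |\mathrm{supp}\,w|\le k\},
\]
so that $\sS_k(B)\subset B\sW_k$. We set $w_h=0$ for $h\notin\{1,\dots,n\}$. Let $T_w$ be the matrix $(w_{i-j})_{1\le i\le n,\,|j|<n}$, so that $Y(w)=T_wX$. The supremum of the transfer function is denoted by
\[
|w|_*=\sup_{\lambda\in\R}\Big|\sum_hw_he^{\I h\lambda}\Big|.
\]
By Parseval's identity, $|w|_2\le|w|_*$ and $\|T_w\|\le|w|_*$. Constants $C$ may change from line to line.

\section{A uniform bound over filters of the past and application to empirical distribution functions}
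\label{sec_main}

\begin{assum}\label{ass_dep}
We have $\E X_i=0$ for all $i$, and $\|X\|_{\dep}\le K$ for some $K\ge1$.
\end{assum}

The second condition holds if $\delta^X_\nu(h)\le C\nu^\gamma(h+1)^{-5}$. By H\"older's inequality it also holds, with $\gamma=\gamma'+5$, if $\delta_2^X$ decays geometrically and $\sup_i\|X_i\|_\nu\le C\nu^{\gamma'}$. No regularity in time is required, so centered locally stationary arrays are covered, with or without breaks.

\begin{thm}\label{thm_main}
Let Assumption \ref{ass_dep} hold. Let $c$ be a complex causal sequence with $|c_i|\le K$ and $\|c\|_{\dep}\le K$. Then for all $\tau\ge1$,
\[
\E\sup_{w\in\tau\sW_k}\big|\G_n(c\,e^{\I Y(w)})\big|\le C\tau^5\sqrt k\,L^{6\gamma+8},
\]
where $C$ depends only on $K$ and $\gamma$.
\end{thm}

\begin{rem}
Let $\varphi(y)=\int e^{\I\langle\lambda,y\rangle}\mu(d\lambda)$ on $\R^r$, where $\int(1+|\lambda|_1)^5|\mu|(d\lambda)<\infty$. Integration over $\lambda$ gives a bound of order $\sqrt kL^{6\gamma+8}$ for the class $\varphi(Y(w^1),\dots,Y(w^r))$, $w^1,\dots,w^r\in\sW_k$. For independent vectors, such bounds come from symmetrization and contraction \cite{lt}. Symmetrization is not available for overlapping windows.
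\end{rem}

\subsection{Application to the distribution function of prediction errors}

Consider
\[
\hat F_w(t)=\frac1n\sum_{i=1}^n\Ii_{\{X_i-Y_i(w)\le t\}}.
\]
As in \cite{wu08,pr2}, we impose smoothness on the one-step conditional law and not on the function class. Let $\phi_i(\tau)=\E[e^{\I\tau X_i}\mid\sA_{i-1}]$.

\begin{assum}\label{ass_smooth}
For every $\tau\in\R$, the sequence $c_i=(1+|\tau|)^5\phi_i(\tau)$ satisfies $|c_i|\le K$ and $\|c\|_{\dep}\le K$.
\end{assum}

Example 1 below verifies this for location-scale models.

\begin{thm}\label{thm_edf}
Let Assumptions \ref{ass_dep} and \ref{ass_smooth} hold, and let $B\ge1$. There are $a=a(\gamma)$ and $C=C(K,\gamma,B)$ such that
\begin{equation}\label{edf1}
\E\sup_{w\in\sS_k(B)}\,\sup_{t\in\R}\big|\hat F_w(t)-\E\hat F_w(t)\big|\le C\sqrt{\frac kn}\,L^a .
\end{equation}
Moreover,
\begin{equation}\label{edf2}
\E\sup_{v\in\sS_k(1)}\,\sup_{w\in\sS_k(B)}\,\sup_{t\in\R}\big|\G_n\big(Y(v)\Ii_{\{X-Y(w)\le t\}}\big)\big|\le C\sqrt k\,L^a.
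\end{equation}
\end{thm}

The $k$ lags may lie anywhere among the last $n$, and none of the predictors has to be correct. A constant mean of $X_i$ only shifts $t$ in \eqref{edf1}.

\subsection{Application to half-spaces of lag vectors}

We now treat all half-spaces, under weaker assumptions. Let $\sS$ be the set of $w$ with $|w|_2=1$ and support in $\{1,\dots,p\}$. Define
\[
D_{n,p}=\sup_{w\in\sS,\,t\in\R}\frac{|\G_n(\Ii_{\{Y(w)\le t\}})|}{\sqrt n},\qquad
\omega_{n,p}(\eta)=\sup_{w\in\sS,\,t\in\R}\frac1n\sum_{i=1}^n\IP(|Y_i(w)-t|\le\eta).
\]

\begin{thm}\label{thm_half}
Suppose that $\E X_i=0$, $\sup_i\|X_i\|_q\le K$ and $\delta_2^X(h)\le K(h+1)^{-\alpha}$, where $q>2$ and $\alpha>1$. There are $c_0=c_0(q,\alpha)>0$ and $C=C(K,q,\alpha)$ such that for all $\eta\in(0,1]$,
\[
\E D_{n,p}\le\omega_{n,p}(\eta)+C\eta^{-1/2}\Big(\frac pn\Big)^{c_0}L^2.
\]
\end{thm}

\begin{cor}\label{cor_gc}
Let $X$ be a fixed stationary process as in Theorem \ref{thm_half}, with spectral density bounded away from zero. Suppose that the conditional law of $X_0$ given $(X_j)_{j\ne0}$ has almost surely no atoms. Then there is $A=A(q,\alpha)$ such that $\E D_{n,p}\to0$ whenever $p\le n/\log^An$.
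\end{cor}

The condition on atoms holds for Markov processes of finite order with a transition density, such as nonlinear autoregressions and ARCH processes with absolutely continuous noise. It also holds for Gaussian processes whose spectral density is bounded away from zero.

\subsection{Lower bounds and comparison with other results}

\begin{prop}\label{prop_lower}
Let $X_i$ be i.i.d.\ standard normal.
\begin{enumerate}
\item[(i)] There is $w\in\sS_k(1)$ with $\E|\hat F_w(0)-\E\hat F_w(0)|\ge(2\pi)^{-1}\sqrt{k/n}$.
\item[(ii)] If $\E D_{n,p}\to0$, then $p\log n=o(n)$.
\item[(iii)] There is a class of $2^p$ subsets of $\R^p$ for which the empirical measure of the vectors $(X_{i-1},\dots,X_{i-p})$, $1\le i\le n$, has expected uniform error at least $1-1/p-2n/p^2$.
\end{enumerate}
\end{prop}

The class in (iii) has Vapnik--Chervonenkis dimension at most $p$. Thus no argument that uses only this dimension and the length of the memory can pass $p=\sqrt n$.

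The blocking method of \cite{yu} is such an argument. It leaves about $n/p$ independent blocks and gives the rate $p/\sqrt n$. In \cite{pr2}, a class with $p$ free lags forces the dependence bound $\Delta(h)$ to be of order one for $h\le p$. The class then has size of order at least $p$ in the distance $V_n$ used there, and the resulting rate is again no better than $p/\sqrt n$. On the other hand, \cite{pr2} needs fewer moments and less smoothness than Theorem \ref{thm_edf}, and it provides functional limit theorems for fixed classes. Empirical process bounds for sieves of growing dimension in time series regression were recently given in \cite{lz}. For sparse Bernoulli autoregressions with many lags, \cite{pandit} requires a sample size cubic in the sparsity.

The closest results concern random convolutions. For independent subgaussian $X_i$, Krahmer, Mendelson and Rauhut \cite{kmr} control $\sum_iY_i(w)^2$ at the rate $\sqrt{k/n}$, up to logarithms, by chaining in the norm $|\cdot|_*$. We take the use of this norm from them. Their argument relies on the function being quadratic. For Gaussian $X_i$, Dirksen, Jung and Rauhut \cite{djr} control $\sum_i|Y_i(w)|$ when $k\lesssim\sqrt{n/\log n}$, and they expect this restriction to be an artefact. Lower bounds up to constant factors for larger $k$ are in \cite{mrw}. Dirksen and Mendelson \cite{dm} treat signs for larger $k$ by adding wide uniform random thresholds, which make the conditional expectation essentially linear. We know of no earlier result that reaches the rate \eqref{edf1} or the range of Corollary \ref{cor_gc} in this generality, or even for non-Gaussian white noise.

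\subsection{Further applications}

\textbf{Example 1 (Distribution of residuals):} Let $X$ satisfy Assumption \ref{ass_dep} and
\[
X_i=m_i+\sigma_i\eps_i,
\]
where $m_i$ and $\sigma_i\ge\sigma_*>0$ are $\sA_{i-1}$-measurable and $\|m\|_{\dep},\|\sigma\|_{\dep}\le C$. This form includes the time-varying nonlinear autoregression in Example 1 of \cite{pr2}. Suppose that the characteristic function $\phi$ of $\eps_i$ satisfies $|\phi(t)|+|\phi'(t)|\le C(1+|t|)^{-6}$, as it does for Gaussian or logistic noise. Then $\phi_i(\tau)=e^{\I\tau m_i}\phi(\tau\sigma_i)$. As a function of $(m_i,\sigma_i)$, its modulus and its Lipschitz constant are at most $C(1+|\tau|)^{-5}$. Hence Assumption \ref{ass_smooth} holds.

Now fit a predictor $\hat w\in\sS_k(B)$ by any method, and put $F_w=\E\hat F_w$. By \eqref{edf1}, the distribution function of the in-sample residuals is uniformly within $O_p(\sqrt{k/n}\,L^a)$ of $F_{\hat w}$. The latter is the time-averaged distribution function of the errors that $\hat w$ makes on an independent copy of the series.

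\medskip
\noindent\textbf{Example 2 (Quantile autoregression):} Let Assumptions \ref{ass_dep} and \ref{ass_smooth} hold, and let $\varrho(y)=y(q_0-\Ii_{\{y\le0\}})$ with $q_0\in(0,1)$. For a set $S$ of at most $k$ lags, let $\hat\theta_S$ minimize
\[
\hat\Phi(\theta)=\frac1n\sum_{i=1}^n\varrho(X_i-t-Y_i(w))
\]
over $\theta=(t,w)$ with $\mathrm{supp}\,w\subset S$. Put $\Phi=\E\hat\Phi$ and fix $c_1>0$. Call $S$ regular if, among these $\theta$, the function $\Phi$ has a minimizer $\theta_S$ with $|\theta_S|_2\le B-1$ that satisfies the usual curvature condition
\[
\Phi(\theta)-\Phi(\theta_S)\ge c_1|\theta-\theta_S|_2^2\qquad\text{for }|\theta-\theta_S|_2\le1.
\]
If $\sqrt{k/n}\,L^a\to0$, then
\begin{equation}\label{qar}
\max_{S\text{ regular}}|\hat\theta_S-\theta_S|_2=O_p\big(\sqrt{k/n}\,L^a\big).
\end{equation}
The true conditional quantile need not be linear.

To prove \eqref{qar}, note that along a line with unit direction $(t',v)$, the function $\hat\Phi-\Phi$ is the integral of
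\[
n^{-1/2}\G_n\big((t'+Y(v))(\Ii_{\{X-Y(w)\le t\}}-q_0)\big).
\]
By \eqref{edf1}, \eqref{edf2} and the limit $t\to\infty$ in \eqref{edf2}, this is uniformly bounded by a variable $\Delta_n$ with $\E\Delta_n\le C\sqrt{k/n}\,L^a$. Therefore $\hat\Phi(\theta)>\hat\Phi(\theta_S)$ for $\Delta_n/c_1<|\theta-\theta_S|_2\le1$. On the event $\{\Delta_n<c_1\}$, convexity gives $|\hat\theta_S-\theta_S|_2\le\Delta_n/c_1$.

\section{A general decoupling inequality for noise stable weights}
\label{sec_dec}

Let $\xi=(\xi_1,\dots,\xi_N)$ have independent coordinates. Let $\xi'$ be an independent copy, and let $\zeta_1,\dots,\zeta_N$ be uniform on $(0,1)$, independent of each other and of $(\xi,\xi')$. For $\rho\in[0,1]$, define $\xi^\rho_j=\xi_j'$ if $\zeta_j\le\rho$ and $\xi_j^\rho=\xi_j$ otherwise.

\begin{thm}\label{thm_dec}
Let $x_j$ be a real function of $\xi_j$ with $\E x_j=0$ and $|x_j|\le M$. For each $\theta$ in a finite set $\Theta$, let $g^\theta(\xi)\in\mathbb C^N$ be bounded and measurable, with $j$-th coordinate not depending on $\xi_j$. Suppose that $\max_\theta|\E g^\theta(\xi)|_2\le\sigma$ and
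\begin{equation}\label{stable}
\E\max_{\theta}\E\big[|g^\theta(\xi)-g^\theta(\xi^\rho)|_2^2\,\big|\,\xi\big]\le\rho\sigma^2\qquad\text{for all }\rho\in(0,1].
\end{equation}
Then, with a universal constant $C$,
\[
\E\max_\theta\Big|\sum_{j=1}^Nx_jg_j^\theta(\xi)\Big|\le CM\sigma\sqrt{H(\Theta)}\,\log(2N).
\]
\end{thm}

Up to the last factor, this is Hoeffding's bound for deterministic weights of Euclidean norm $\sigma$. Sums of this type appear in the theory of uniformly stable algorithms \cite{fv,bkz,nn}, and our dyadic telescoping is in the spirit of \cite{fv,bkz}. Those results assume a worst-case bound on the effect of each $\xi_{j'}$ on each weight. Condition \eqref{stable} is Euclidean and averaged, which lets us verify it with operator norms.

\section{Maximal inequalities under finite-range dependence}
\label{sec_max}

Call a sequence \emph{$\ell$-local} if its $i$-th term is a function of $\eps_{i-\ell+1},\dots,\eps_i$. All constants in this section are universal.

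\begin{assum}\label{ass_local}
Let $1\le\ell\le n$ and $M\ge1$. The sequences $X$ and $c$ are $\ell$-local, $\E X_i=0$, $|X_i|\le M$ and $|c_i|\le1$.
\end{assum}

\subsection{The distance and its entropy}

Put $V_i(w)=\E Y_i(w)^2$ and
\[
d(w,w')=\max\Big\{\frac{|w-w'|_*}{\sqrt k},\ |w-w'|_\infty,\ \max_{1\le i\le n}\frac{|V_i(w)-V_i(w')|}{\ell M^2}\Big\}.
\]

\begin{lem}\label{lem_entropy}
Under Assumption \ref{ass_local}, for $\eta\in(0,1]$ the set $\sW_k$ can be partitioned into at most $\exp(C\eta^{-2}L^2)$ cells of $d$-diameter at most $\eta$.
\end{lem}

For $r=0,\dots,r_0:=\lceil2\log_2n\rceil$, take such a partition with $\eta=2^{-r}$ and choose a point in each cell. Let $\pi_rw$ be the point chosen in the cell of $w$, and let $\pi_{-1}w=0$. Put $\Theta_r=\{(\pi_{r-1}w,\pi_rw):w\in\sW_k\}$. Since $d(w,0)\le2$ on $\sW_k$,
\begin{equation}\label{chain}
d\le3\cdot2^{-r}\text{ on }\Theta_r,\qquad H(\Theta_r)\le C4^rL^2,\qquad|w-\pi_{r_0}w|_1\le1/n.
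\end{equation}

For $y\in\R^n$, let $e_\Lambda(y)$ be the Euclidean distance from $y$ to $[-\Lambda,\Lambda]^n$. The next lemma says that no filter has many large outputs. For independent variables, related bounds are in \cite{mrw,dm}.

\begin{lem}\label{lem_output}
Let $U$ be real, centered and $\ell$-local, with $\ell\le n$ and $|U_i|\le M$ for some $M>0$. For $\Lambda=C\ell ML^{3/2}$,
\[
\Big\|\sup_{w\in\sW_k}e_\Lambda(T_wU)\Big\|_2\le C\ell M\sqrt k\,L^2.
\]
In particular, $\E\sup_{w\in\sW_k}|T_wU|_2^2\le C\ell^2M^2nL^4$.
\end{lem}

\subsection{Maximal inequalities}

\begin{thm}[Controlling the increments]\label{thm_inc}
Let Assumption \ref{ass_local} hold. Let $\Theta$ be a finite set of pairs $(w',w'')\in\sW_k^2$ with $d(w',w'')\le\eta$. Then
\[
\E\max_{(w',w'')\in\Theta}\big|\G_n(c\,e^{\I Y(w'')})-\G_n(c\,e^{\I Y(w')})\big|\le C\ell^3M^4L^3\,\eta\sqrt{kH(\Theta)}.
\]
\end{thm}

\begin{rem}
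At $\eta=k^{-1/2}$, the two filters may be at Euclidean distance of order one, and each of the two terms may have variance of order $k$. Their difference nevertheless behaves like a normalized sum of independent variables. The large fluctuations are therefore shared by whole cells, and there are few cells.
\end{rem}

\begin{cor}\label{cor_local}
Under Assumption \ref{ass_local},
\[
\E\sup_{w\in\sW_k}\big|\G_n(c\,e^{\I Y(w)})\big|\le C\ell^3M^4\sqrt k\,L^5.
\]
\end{cor}

\begin{proof}
By \eqref{chain}, replacing $w$ by $\pi_{r_0}w$ costs at most $2M$. At $w=0$ we have $\E|\G_n(c)|\le\sqrt{2\ell}$. By Theorem \ref{thm_inc} and \eqref{chain}, each of the $r_0+1$ sets $\Theta_r$ contributes at most $C\ell^3M^4\sqrt kL^4$.
\end{proof}

\section{Conclusion}
\label{sec_con}

For smooth functions of linear filters and for indicators of prediction errors, overlapping windows of a weakly dependent series give the uniform rate of independent vectors, up to logarithms. Uniform laws of large numbers and rates for quantile autoregression thereby extend from about $\sqrt n$ lags to almost $n$ lags.

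Several questions remain. We have not optimized the powers of $\log n$, the decay in Assumption \ref{ass_dep} or the smoothness in Assumption \ref{ass_smooth}. For unrestricted half-spaces we obtain the right range of $p$ up to logarithms, but the exponent $c_0$ in Theorem \ref{thm_half} is smaller than $1/2$. We expect that $\E D_{n,p}$ is of order $\sqrt{p\log p/n}$ for regular processes and $2\le p\le n/\log n$. This is not proved here.

\newpage
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Appendix}

We use the inequalities of Hoeffding, Azuma and McDiarmid and the maximal inequality for finitely many subgaussian variables, all found in \cite{blm}. Complex variables are split into real and imaginary parts.

\subsection{Proofs of Section \ref{sec_dec}}

\begin{proof}[Proof of Theorem \ref{thm_dec}]
We may take $g^\theta$ real. Write $H=H(\Theta)$ and
\[
S_\rho^\theta=\sum_jx_j\E[g_j^\theta(\xi^\rho)\mid\xi].
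\]
The sum to be bounded is $S_0^\theta$. The weights of $S_1^\theta$ are deterministic, so $\E\max_\theta|S_1^\theta|\le M\sigma\sqrt{2H}$. For $\rho\le1/N$, the Cauchy--Schwarz inequality and \eqref{stable} give $\E\max_\theta|S_0^\theta-S_\rho^\theta|\le M\sigma$. By telescoping over dyadic $\rho$, it suffices to show
\begin{equation}\label{dyadic}
\E\max_\theta|S_\rho^\theta-S_{2\rho}^\theta|\le2\sqrt3\,M\sigma\sqrt H,\qquad0<\rho\le1/2.
\end{equation}

Let $\Delta^\theta=g^\theta(\xi^\rho)-g^\theta(\xi^{2\rho})$. For $\lambda>0$, put
\[
F^\theta_\pm=\sum_j\Ii_{\{\zeta_j\le\rho\}}\Big(\pm\lambda x_j\Delta_j^\theta-\tfrac12\lambda^2M^2(\Delta_j^\theta)^2\Big).
\]
Condition on $\zeta$, on $\xi'$ and on the $\xi_j$ with $\zeta_j>\rho$. Then $\Delta^\theta$ is fixed, while the $x_j$ with $\zeta_j\le\rho$ remain independent and centered. Hoeffding's lemma gives $\E\exp(F_\pm^\theta)\le1$. By Jensen's inequality,
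\[
\E\max_{\theta,\pm}\E[F_\pm^\theta\mid\xi]\le\E\max_{\theta,\pm}F_\pm^\theta\le H.
\]
Since $g_j^\theta$ ignores its $j$-th argument, $\Delta_j^\theta$ does not involve $\zeta_j$. Hence
\[
\E[F_\pm^\theta\mid\xi]=\pm\lambda\rho(S_\rho^\theta-S_{2\rho}^\theta)-\tfrac12\lambda^2M^2\rho\,\E\big[|\Delta^\theta|_2^2\mid\xi\big].
\]
By \eqref{stable}, $\E\max_\theta\E[|\Delta^\theta|_2^2\mid\xi]\le6\rho\sigma^2$. The left side of \eqref{dyadic} is therefore at most $H/(\lambda\rho)+3\lambda\rho M^2\sigma^2$. Minimizing over $\lambda$ proves \eqref{dyadic}.
\end{proof}

\subsection{Proofs of Section \ref{sec_max}}

\begin{proof}[Proof of Lemma \ref{lem_entropy}]
We construct a partition for each of the three terms of $d$ and take the common refinement. Constant factors in $\eta$ do not matter.

Two of the partitions come from Maurey's empirical method \cite{pisier}. Let $a_1,\dots,a_{N'}\in[-1,1]^N$ and $|x|_1\le1$. The vector $x$ is the mean of a random vector whose values are zero or signed unit coordinate vectors. By Hoeffding's inequality, some average of $m=\lceil C\eta^{-2}\log(2N')\rceil$ such vectors reproduces every $\langle a_r,x\rangle$ up to $\eta$. There are at most $(2N+1)^m$ averages.

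For the first term of $d$, take $x=w/\sqrt k$. Test against $(\cos h\lambda)_h$ and $(\sin h\lambda)_h$ for $\lambda$ in a grid of mesh at most $1/n$ in $[0,2\pi]$. By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $n$ is at most twice its maximum on this grid.

For the third term, take $x=(w_hw_{h'}/(2\ell))_{|h-h'|<\ell}$, which satisfies $|x|_1\le1$. With $a_i=(\E X_{i-h}X_{i-h'}/M^2)_{|h-h'|<\ell}$ we have $V_i(w)=2\ell M^2\langle a_i,x\rangle$.

For the second term, round $w/\eta$ towards zero. The result is an integer vector $z$ with $|z|_1\le|z|_2^2\le\eta^{-2}$. There are at most $(2n+1)^{\eta^{-2}}$ such vectors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_output}]
By homogeneity let $M=1$, and use the chain \eqref{chain} for $X=U$. Note that
\begin{equation}\label{subadd}
e_{\Lambda+\Lambda'}(y+y')\le e_\Lambda(y)+e_{\Lambda'}(y').
\end{equation}
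Let $U'$ equal $U$ on one residue class modulo $\ell$ and zero elsewhere. Its coordinates are independent. Let $b=w''-w'$ with $(w',w'')\in\Theta_r$, so that $|b|_2\le2$. For $\Lambda_0=\sqrt{8\log(4n)}$, Hoeffding's inequality shows that $e_{\Lambda_0}(T_bU')=0$ with probability at least $1/2$.

Talagrand's inequality \cite[Theorem 6.6]{tal} states that a convex $1$-Lipschitz function of independent variables in $[-1,1]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/16}$. The function $x\mapsto e_{\Lambda_0}(T_bx)$ is convex, with Lipschitz constant at most $|b|_*\le3\cdot2^{-r}\sqrt k$. Hence
\[
\Big\|\max_{\Theta_r}e_{\Lambda_0}(T_bU')\Big\|_2\le C2^{-r}\sqrt{kH(\Theta_r)}\le C\sqrt k\,L.
\]
Sum over the $r_0+1$ levels and the $\ell$ classes using \eqref{subadd}. The remainder $T_{w-\pi_{r_0}w}U$ has entries bounded by $1$. The last assertion follows from $|y|_2\le\sqrt n\Lambda+e_\Lambda(y)$ and $k\le n$.
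\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inc}]
\emph{Step 1: interpolation.} For a pair in $\Theta$ and $s\in[0,1]$, put $b=w''-w'$, $w=w'+sb\in\sW_k$ and
\[
f_i=c_i\exp\big(\I Y_i(w)-\tfrac12s(1-s)V_i(b)\big).
\]
Then $|f_i|\le1$, and the increment equals $\int_0^1\G_n(\partial_sf)\,ds$. It suffices to bound $\E\max_\Theta|\G_n(\partial_sf)|$ for fixed $s$.

We remove dependence neighborhoods, as in Stein's method \cite{cgs}. Let
\[
Y_{ij}=\sum_{|j'-j|<\ell}w_{i-j'}X_{j'},\qquad u_{ij}=e^{-\I Y_{ij}}\Ii_{\{i-j\ge\ell\}},\qquad g_j=\sum_{i=1}^nb_{i-j}u_{ij}f_i.
\]
The product $u_{ij}f_i$ does not depend on $\eps_{j-\ell+1},\dots,\eps_j$, and so neither does $g_j$. In particular $\E X_jg_j=0$. Differentiation gives
\begin{equation}\label{split}
\G_n(\partial_sf)=\frac{\I}{\sqrt n}\sum_jX_jg_j+\G_n(f\Gamma),\qquad
\Gamma_i=\I\sum_jb_{i-j}X_j(1-u_{ij})-(\tfrac12-s)V_i(b).
\end{equation}
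For $1\le h\le n$, let
\[
\bar w_h=\Ii_{\{h<\ell\}}+\sum_{|h'-h|<\ell}|w_{h'}|,\qquad\kappa_h=|b_h|\bar w_h.
\]
Then $|\bar w|_2\le3\ell$. For $1\le i-j\le n$, both $|Y_{ij}|$ and $|1-u_{ij}|$ are at most $M\bar w_{i-j}$. Since $|b|_2\le|b|_*\le\eta\sqrt k$ and $|b|_\infty\le\eta$,
\begin{equation}\label{kappa}
|\kappa|_1\le3\ell\eta\sqrt k,\qquad|\kappa|_2\le3\ell\eta.
\end{equation}
At most $3n$ consecutive innovations enter \eqref{split}.

\medskip
\emph{Step 2: the first term of \eqref{split}.} Restrict $j$ to one residue class modulo $\ell$. The blocks $\xi_j=(\eps_{j-\ell+1},\dots,\eps_j)$ are then independent, and $N\le4n$ of them cover the relevant innovations. We verify the conditions of Theorem \ref{thm_dec} with $x_j=X_j$.

Write $g=A^\top f$ with $A=(b_{i-j}u_{ij})$. The entries of $A$ differ from those of a submatrix of $T_b$ by at most $M\kappa_{i-j}$. By Schur's test,
\begin{equation}\label{Anorm}
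\|A\|\le|b|_*+M|\kappa|_1\le4\ell M\eta\sqrt k.
\end{equation}
In particular, $|g|_2\le4\ell M\eta\sqrt{nk}$.

Mark quantities computed from $\xi^\rho$ by a tilde. Then
\[
g-\tilde g=A^\top(f-\tilde f)+(A-\tilde A)^\top\tilde f.
\]
The $j$-th column of $A$ depends on three blocks only. Hence the $j$-th coordinate of the last term vanishes except with conditional probability at most $3\rho$, and it is always at most $2M|\kappa|_1$ in modulus. By \eqref{kappa} and \eqref{Anorm},
\begin{equation}\label{gstab}
\E\big[|g-\tilde g|_2^2\mid\xi\big]\le C\ell^2M^2\eta^2k\,\Big(\E\big[|f-\tilde f|_2^2\mid\xi\big]+\rho n\Big).
\end{equation}

Next, $|f_i-\tilde f_i|\le|c_i-\tilde c_i|+|(T_w(X-\tilde X))_i|$. Each $c_i$ and each $X_m$ depends on at most two blocks. Thus $\E[|c_i-\tilde c_i|^2\mid\xi]\le8\rho$ and $\E[(X_m-\tilde X_m)^2\mid\xi]\le8M^2\rho$. Given $\xi$, the differences $X_m-\tilde X_m$ and $X_{m'}-\tilde X_{m'}$ are independent if $|m-m'|\ge2\ell$. So each entry of $T_w(X-\tilde X)$ has conditional variance at most $32\ell M^2\rho$. Its conditional mean is the corresponding entry of $\rho T_wU$, where
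\[
U_m=\rho^{-1}\E[X_m-\tilde X_m\mid\xi].
\]
The sequence $U$ is centered, $\ell$-local and bounded by $4M$, and it does not depend on the pair. Lemma \ref{lem_output} yields
\[
\E\max_\Theta\E\big[|f-\tilde f|_2^2\mid\xi\big]\le C\ell M^2\rho n+2\rho^2\,\E\sup_{w\in\sW_k}|T_wU|_2^2\le C\rho\,\ell^2M^2nL^4.
\]
By \eqref{gstab}, Theorem \ref{thm_dec} applies with $\sigma=C\ell^2M^2\eta\sqrt{nk}\,L^2$. Summing over the $\ell$ residue classes, we obtain
\begin{equation}\label{first}
\E\max_\Theta\frac1{\sqrt n}\Big|\sum_jX_jg_j\Big|\le C\ell^3M^3L^3\eta\sqrt{kH(\Theta)}.
\end{equation}

\medskip
\emph{Step 3: the second term of \eqref{split}.} We first show that $\Gamma_i$ is small. For $1\le i-j\le n$,
\[
|\I(1-u_{ij})+Y_{ij}|\le2M^2\bar w_{i-j}^2.
\]
This is Taylor's formula if $i-j\ge\ell$, and it follows from $M\bar w_{i-j}\ge1$ otherwise. Locality and centering give $\E X_jY_{ij}=\E X_jY_i(w)$. Moreover,
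\[
\E Y_i(b)Y_i(w)+(\tfrac12-s)V_i(b)=\tfrac12\big(V_i(w'')-V_i(w')\big).
\]
The Gaussian factor in $f_i$ was chosen to produce this identity. Consequently,
\begin{equation}\label{mean}
|\E\Gamma_i|\le\tfrac12\ell M^2\eta+2M^3|b|_\infty|\bar w|_2^2\le C\ell^2M^3\eta.
\end{equation}

The $j$-th summand of $\Gamma_i$ is bounded by $M^2\kappa_{i-j}$, and it involves $\eps_t$ only if $|j-t|<2\ell$. So changing $\eps_t$ changes $\Gamma_i$ by at most $a_{it}=2M^2\sum_{|j-t|<2\ell}\kappa_{i-j}$. By \eqref{kappa},
\begin{equation}\label{ait}
\Big(\sum_ta_{it}^2\Big)^{1/2}\le C\ell^2M^2\eta,\qquad\sum_ia_{it}\le C\ell^2M^2\eta\sqrt k.
\end{equation}
Let $\Lambda_1=C\ell^2M^3\eta\sqrt L$ with $C$ large, and let $\Xi=\sum_i(|\Gamma_i|-\Lambda_1)_+$. By \eqref{mean}, the first bound in \eqref{ait} and McDiarmid's inequality, $\E\Xi\le C\ell^2M^2\eta$. Let $\bar\Gamma_i$ be the projection of $\Gamma_i$ onto the disc $\{|z|\le\Lambda_1\}$. Then
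\[
|\G_n(f\Gamma)|\le|\G_n(f\bar\Gamma)|+n^{-1/2}\big(|\Xi-\E\Xi|+2\E\Xi\big).
\]
Changing $\eps_t$ changes $f$ by at most $2\ell+2\ell M|w|_1\le4\ell M\sqrt k$ in $\ell_1$ norm. It therefore changes each of $\Xi$ and $\sum_if_i\bar\Gamma_i$ by at most
\[
\sum_ia_{it}+4\ell M\sqrt k\,\Lambda_1\le C\ell^3M^4\eta\sqrt{kL}.
\]
A second application of McDiarmid's inequality gives
\[
\E\max_\Theta|\G_n(f\Gamma)|\le C\ell^3M^4\eta\sqrt{kLH(\Theta)}.
\]
Together with \eqref{split} and \eqref{first}, this proves the theorem.
\end{proof}

\subsection{Proofs of Section \ref{sec_main}}

We need two ways of reducing functions to complex exponentials. The first handles linear factors. Fix a smooth $4$-periodic function $\chi$ with $\chi(y)=y$ on $[-1,1]$. Its Fourier coefficients satisfy $\sum_m|\hat\chi_m|(1+|m|)^5<\infty$, and $|y-\Lambda\chi(y/\Lambda)|\le C(|y|-\Lambda)_+$. For an integrable random $y\in\R^n$ and random $\psi$ with $|\psi_i|\le1$, the Cauchy--Schwarz inequality gives
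\begin{equation}\label{linear}
|\G_n(y\psi)|\le\Lambda\sum_{m\in\Z}|\hat\chi_m|\,\big|\G_n\big(\psi\,e^{\I\pi my/(2\Lambda)}\big)\big|+C\big(e_\Lambda(y)+\E e_\Lambda(y)\big).
\end{equation}
The second is a variant of Esseen's smoothing inequality.

\begin{lem}\label{lem_smooth}
Let $R_i$ be real and integrable, let $\psi_i\in[0,1]$ be random, and let $\eta\in(0,1]$. Put $\omega=\sup_t\frac1n\sum_i\IP(|R_i-t|\le\eta)$. Then
\begin{align*}
\sup_t|\G_n(\psi\Ii_{\{R\le t\}})|\le{}&\sqrt n\,\omega+2|\G_n(\psi)|+n^{-5/2}\sum_i(|R_i|+\E|R_i|)\\
&+\int_{n^{-2}}^\infty\frac{|\G_n(\psi e^{\I\tau R})|}{\tau\max\{1,\eta\tau\}}\,d\tau.
\end{align*}
\end{lem}

\begin{proof}
Let $W$ be uniform on $[-\eta/2,\eta/2]$, and put
\[
G(y)=\IP(W\ge y)=\frac12-\frac1\pi\int_0^\infty\frac{\sin(\eta\tau/2)}{\eta\tau/2}\,\frac{\sin(\tau y)}\tau\,d\tau.
\]
Then $G(y+\eta/2)\le\Ii_{\{y\le0\}}\le G(y-\eta/2)$, and the two bounds agree for $|y|>\eta$. So the left side of the claim is at most $\sqrt n\,\omega+\sup_t|\G_n(\psi G(R-t))|$.

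The range $\tau\ge n^{-2}$ in the formula for $G$ produces the last term of the claim. In the range $\tau<n^{-2}$, replacing $R_i-t$ by $-t$ changes the integral by at most $n^{-2}|R_i|$. The resulting integral is an average of sine integrals, and so it is a constant of modulus at most $2$. Together with the constant $1/2$, it contributes at most $2|\G_n(\psi)|$.
\end{proof}

For a causal sequence $U$, let $U_i^{(\ell)}=\E[U_i\mid\eps_{i-\ell+1},\dots,\eps_i]$. The difference $U_i^{(h+1)}-U_i^{(h)}$ is a conditional expectation of $U_i-U_i^{*(i-h)}$. Hence
\begin{equation}\label{approx}
\|U_i^{(h+1)}-U_i^{(h)}\|_\nu\le\delta_\nu^U(h),\qquad\|U_i-U_i^{(\ell)}\|_\nu\le\sum_{h\ge\ell}\delta_\nu^U(h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $U$ be $X$ or $c$, and let $r_1=\lfloor\log_2n\rfloor$. Put $\Delta^0=U^{(1)}$ and $\Delta^r=U^{(2^r)}-U^{(2^{r-1})}$ for $1\le r\le r_1$. By \eqref{approx}, $\|\Delta_i^r\|_\nu\le16K\nu^\gamma16^{-r}$. Take $\nu=10L$ and $M_0=16eK\nu^\gamma$.

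In each $\Delta_i^r$, replace the part $\Delta_i^r\Ii_{\{|\Delta_i^r|>M_016^{-r}\}}$ by its expectation. By Markov's inequality, this part has $L^2$ norm at most $M_0n^{-5}$. Let $U^r$ be the sum of the modified increments up to level $r$, and let $U^{-1}=0$. Then $U^r$ is $2^r$-local, $X^r$ is centered, and
\begin{equation}\label{levels}
|U_i^r-U_i^{r-1}|\le2M_016^{-r},\qquad|U_i^r|\le3M_0,\qquad\|U_i-U_i^{r_1}\|_2\le Cn^{-4}.
\end{equation}

We must bound $\G_n(c\,e^{\I\tau T_wX})$ over $w\in\sW_k$. Replacing $(c,X)$ by $(c^{r_1},X^{r_1})$ changes the expected supremum by at most $C\tau$. Now telescope over $r$. With $Z=16^r(X^r-X^{r-1})$, the $r$-th difference is
\[
(c^r-c^{r-1})e^{\I\tau T_wX^r}+\I\tau16^{-r}\int_0^1(T_wZ)\,c^{r-1}e^{\I\tau T_w(X^{r-1}+s16^{-r}Z)}\,ds.
\]
By Corollary \ref{cor_local} with $\ell=2^r$ and $M=3\tau M_0$, the first term contributes at most $C\tau^4M_0^5\sqrt kL^5$.

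For the second term, apply \eqref{linear} with $y=T_wZ$ and with $\Lambda=C2^rM_0L^{3/2}$ from Lemma \ref{lem_output}. The $m$-th exponential belongs to the sequence
\[
\tau X^{r-1}+\big(s\tau16^{-r}+\pi m/(2\Lambda)\big)Z,
\]
which is centered, $2^r$-local and bounded by $C\tau M_0(1+|m|)$. By Corollary \ref{cor_local} and Lemma \ref{lem_output}, the second term contributes at most
\[
C\tau16^{-r}M_0\Big(\Lambda\,8^r(\tau M_0)^4\sqrt kL^5+2^rM_0\sqrt kL^2\Big)\le C\tau^5M_0^6\sqrt kL^7.
\]
There are at most $CL$ levels, and $M_0\le CL^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_edf}]
Write $R=X-Y(w)$. Suprema are over $v\in\sS_k(1)$, $w\in\sS_k(B)$ and $t\in\R$. We claim that for $\lambda\in\R$ and $0\le\tau\le n^2$,
\begin{equation}\label{cf}
\E\sup_{v,w}\big|\G_n(e^{\I\lambda Y(v)+\I\tau R})\big|\le C(1+|\lambda|)^5\sqrt kL^{6\gamma+8}.
\end{equation}
Put $u=\lambda v-\tau w$ and $\tau'=B(1+|\lambda|)(1+\tau)$. Then $u\in\sS_{2k}(\tau')\subset\sqrt2\tau'\sW_k$. As in \cite{pr2}, split the $i$-th term into a martingale difference and a predictable part:
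\[
(e^{\I\tau X_i}-\phi_i(\tau))e^{\I Y_i(u)}+\phi_i(\tau)e^{\I Y_i(u)}.
\]
The predictable part satisfies \eqref{cf} by Theorem \ref{thm_main} and Assumption \ref{ass_smooth}, since the factors $(1+\tau)^{\pm5}$ cancel.

The martingale differences are bounded by $2$. The set $\sS_{2k}(\tau')$ has a Euclidean $n^{-1}$-net of logarithmic size at most $Ck\log(n\tau')$. Passing to this net changes the normalized sum by at most $2n^{-1/2}(\sum_{|j|<n}X_j^2)^{1/2}$, which has bounded expectation. By Azuma's inequality, the martingale part contributes at most $C\sqrt{k\log(n\tau')}$. This proves \eqref{cf}.

Apply Lemma \ref{lem_smooth} with $\eta=1/n$ and with the weights $1$, $\frac12(1+\cos\lambda Y(v))$ and $\frac12(1+\sin\lambda Y(v))$. By Fourier inversion, the conditional density of $X_i$ given $\sA_{i-1}$ is at most $K$, so $\omega\le2K/n$. Also $\E\sup_w|R_i|\le C\sqrt n$. Use \eqref{cf} for $\tau\le n^2$ and the trivial bound $2\sqrt n$ for larger $\tau$. This gives
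\begin{equation}\label{weighted}
\E\sup_{v,w,t}\big|\G_n(e^{\I\lambda Y(v)}\Ii_{\{R\le t\}})\big|\le C(1+|\lambda|)^5\sqrt kL^{6\gamma+9}.
\end{equation}
The case $\lambda=0$ is \eqref{edf1}.

Finally, apply Lemma \ref{lem_output} to each $X^r-X^{r-1}$, and sum using \eqref{subadd} and \eqref{levels}. For $\Lambda=CM_0L^{3/2}$ we obtain $\E\sup_ve_\Lambda(Y(v))\le CM_0\sqrt kL^2$. Now \eqref{edf2} follows from \eqref{linear} with $y=Y(v)$ and from \eqref{weighted}. One may take $a=7\gamma+11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_half}]
Let $1\le\ell\le n$. Clip $X_i$ to $[-\ell,\ell]$, take the conditional expectation given $\eps_{i-\ell+1},\dots,\eps_i$, and subtract the mean. Call the result $X_i'$, and put $\Delta=X-X'$. By \eqref{approx} and Jensen's inequality,
\[
\|\Delta_i\|_2\le C(\ell^{1-\alpha}+\ell^{1-q/2}),\qquad\delta_2^\Delta(h)\le2\delta_2^X(h).
\]
Let $P_j=\E[\,\cdot\mid\sA_j]-\E[\,\cdot\mid\sA_{j-1}]$. Then $\Delta_i=\sum_{h\ge0}P_{i-h}\Delta_i$, and $\|P_{i-h}\Delta_i\|_2\le\min\{\|\Delta_i\|_2,\delta_2^\Delta(h)\}$. Hence, for some $\beta=\beta(q,\alpha)>0$,
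\begin{equation}\label{proj}
\sum_{h\ge0}\sup_i\|P_{i-h}\Delta_i\|_2\le C\ell^{-\beta}.
\end{equation}

Split $\{1,\dots,n\}$ into $\lceil n/p\rceil$ intervals of length at most $p$. For $w\in\sS$, the outputs on one such interval $J$ involve an interval $J'$ of fewer than $2p$ inputs. Parseval's identity on $\Z/3p\Z$ gives
\[
\sum_{i\in J}(T_w\Delta)_i^2\le\max_{\lambda\in\frac{2\pi}{3p}\Z}\Big|\sum_{j\in J'}\Delta_je^{\I j\lambda}\Big|^2.
\]
Martingale differences $d_j$ in $\R^N$ satisfy $\E|\sum_jd_j|_\nu^2\le(\nu-1)\sum_j\E|d_j|_\nu^2$ for $\nu\ge2$ (cf.\ \cite{pinelis}). For each $h$, apply this with $\nu=2L$ to the real and imaginary parts of $(e^{\I j\lambda}P_{j-h}\Delta_j)_\lambda$. With \eqref{proj} and Minkowski's inequality, we obtain
\[
\E\sup_{w\in\sS}\tfrac1n|T_w\Delta|_2^2\le CL\ell^{-2\beta}.
\]

For $\tau>0$, let $\Psi(\tau)=n^{-1/2}\E\sup_{w\in\sS}|\G_n(e^{\I\tau Y(w)})|$ and $\bar\tau=\max\{1,\tau\}$. Since $\sS\subset\sW_p$, Corollary \ref{cor_local} applied to $\tau X'$ gives
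\[
\Psi(\tau)\le C\bar\tau\sqrt L\,\ell^{-\beta}+\min\big\{2,\ C\bar\tau^4\ell^7\sqrt{p/n}\,L^5\big\}.
\]
Choose $\ell=\lceil(n/p)^{1/28}\rceil$ and use $\min\{2,x\}\le2x^{1/4}$. Then $\Psi(\tau)\le C\bar\tau(p/n)^{2c_0}L^2$ with $2c_0=\min\{\beta/28,1/16\}$. Since also $\Psi\le2$,
\[
\Psi(\tau)\le C\sqrt{\bar\tau}\,(p/n)^{c_0}L.
\]
Insert this into Lemma \ref{lem_smooth} with $\psi=1$ and $R=Y(w)$. The third term there is negligible because $\E\sup_w|Y_i(w)|\le C\sqrt n$. The assertion follows from
\[
\int_{n^{-2}}^\infty\frac{\sqrt{\bar\tau}\,d\tau}{\tau\max\{1,\eta\tau\}}\le2L+4\eta^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gc}]
Take $A=3/c_0$ and $\eta=1/L$ in Theorem \ref{thm_half}. It remains to show that $\IP(|Y_0(w^m)-t_m|\le\eta_m)\to0$ for all finitely supported unit vectors $w^m$, all $t_m\in\R$ and all $\eta_m\to0$. After passing to subsequences there are two cases.

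Suppose that $|w^m|_\infty\ge z>0$. Condition on all observations except one with the largest coefficient. By stationarity, the probability is at most the expectation of
\[
\sup_t\IP\big(|X_0-t|\le\eta_m/z\ \big|\ (X_j)_{j\ne0}\big).
\]
This tends to zero by the absence of atoms and dominated convergence.

Suppose instead that $|w^m|_\infty\to0$. The spectral density is bounded above and away from zero, so we may assume that the variances of $Y_0(w^m)$ converge to some $v>0$. For fixed $\ell$, the central limit theorem for $\ell$-dependent arrays with uniformly small summands applies to $\sum_hw_h^mX'_{-h}$. By \eqref{proj} and the orthogonality of martingale differences, this sum is within $C\ell^{-\beta}$ of $Y_0(w^m)$ in $L^2$. Letting $\ell\to\infty$ shows that $Y_0(w^m)$ converges in law to $N(0,v)$. The distribution functions then converge uniformly, and the claim follows.
\end{proof}

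\begin{proof}[Proof of Proposition \ref{prop_lower}]
(i) Let $w_h=-k^{-1/2}$ for $h\le k$ and $w_h=0$ otherwise. Put $S=\sum_{j=1-k}^nX_j$. The correlation of $X_i-Y_i(w)$ and $S$ is
\[
r=\frac{1+\sqrt k}{\sqrt{2(n+k)}}\ge\frac12\sqrt{\frac kn}.
\]
By Sheppard's formula for Gaussian orthants, the covariance of $\hat F_w(0)$ and $\mathrm{sign}(S)$ has modulus $\pi^{-1}\arcsin r\ge r/\pi$. This modulus is at most $\E|\hat F_w(0)-\E\hat F_w(0)|$.

(ii) Suppose that $p\log n\ge bn$ along a subsequence, with $b>0$. Since $D_{n,p}$ increases with $p$, we may take $p=\lceil bn/L\rceil$. Let $P$ be the law of $(X_j)_{1-p\le j\le n}$, and put $N=n+p$. For $\lambda\in\frac{2\pi}N\Z\cap[\pi/4,3\pi/4]$, let $Q_\lambda$ be the translate of $P$ by the vector with entries $\sqrt{L/N}\cos(j\lambda)$. These vectors are orthogonal with squared norm $L/2$, and for large $n$ there are at least $n/5$ of them. The average $Q$ of the $Q_\lambda$ therefore satisfies
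\[
\chi^2(Q,P)\le5(e^{L/2}-1)/n\to0.
\]

Let $w\in\sS$ be proportional to $(\cos h\lambda)_{h\le p}$. Under $Q_\lambda$, the variable $Y_i(w)$ is normal with variance one and mean $\sqrt{b/2}\cos(i\lambda)+o(1)$, uniformly in $i$ and $\lambda$. Of any two consecutive indices $i$, at least one has $|\cos(i\lambda)|\ge\sin(\pi/8)$. So the expected fraction of outputs in $(-1,1]$ is smaller under $Q_\lambda$ than under $P$, by a constant depending only on $b$. Regard $D_{n,p}$ as a function of the data, with its centering taken under $P$. Its expectation under $Q$ stays away from zero. Since $0\le D_{n,p}\le1$ and $\chi^2(Q,P)\to0$, so does its expectation under $P$.

(iii) Divide $\R$ into $p$ intervals that are equally likely to contain $\max\{X_{i-1},\dots,X_{i-p}\}$. Consider the $2^p$ events that this maximum lies in a given union of the intervals. From one index to the next, the maximum changes with probability $2/(p+1)$. The expected number of visited intervals is thus at most $1+2n/p$. Their union has empirical probability one, while its true probability has expectation at most $1/p+2n/p^2$.
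\end{proof}

\end{document}
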